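\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\pvar}[1]{p\text{-var};#1}

\begin{document}

\title{A Short Proof of the Burkholder-Davis-Gundy Inequality for Enhanced Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Victoir proved a two-sided BDG inequality, for every moderate function, for the homogeneous $p$-variation ($p>2$) of a continuous local martingale enhanced with its area. We deduce it directly from the scalar BDG inequality. The point is that the $p$-variation is dominated, path by path, by the maximum of one auxiliary martingale, whose bracket is bounded by a geometric series.
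\end{abstract}

\section{Introduction}

To drive a differential equation in the sense of rough path theory \cite{Ly}, an $\R^d$-valued continuous local martingale $M$ has to be supplemented by its stochastic area $A$. The resulting enhanced martingale $\M=\exp(M+A)$ takes values in the step-2 nilpotent group $G^2(\R^d)$, and its size is measured by the homogeneous $p$-variation, $p>2$. Coutin and Lejay \cite{CL} showed that this quantity is a.s.\ finite on compact intervals. Friz and Victoir \cite[Theorem 14]{FV}, extending work of L\'epingle \cite{L}, proved that for every moderate function $F$
\begin{equation}\label{main}
\E F\big(\|\M\|_{\pvar{[0,\infty)}}\big)\sim \E F\big(|\langle M\rangle_\infty|^{1/2}\big).
\end{equation}
Their proof has four stages. A good-$\lambda$ argument handles the uniform norm. A time change and the Garsia-Rodemich-Rumsey lemma give a.s.\ finiteness of the $p$-variation. An argument by contradiction, with infinitely many independent martingales, turns finiteness into a weak type bound. A second good-$\lambda$ argument concludes. Chevyrev and Friz \cite{CF} adapted this scheme to c\`adl\`ag martingales and convex $F$.

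A second approach counts oscillations of dyadic sizes by means of stopping times. It goes back to Pisier and Xu \cite{PX} and Bourgain \cite{B}; see \cite{Ma,C} for Markov processes and their lifts. Combined with vector-valued estimates for martingale paraproducts, it gives (\ref{main}) for powers $F(x)=x^r$ with $r>1$ \cite{KZ} and $r\geq1$ \cite{FZ}, also in the presence of jumps. The work closest to ours is that of Zorin-Kranich \cite{Z}. He bounds the $p$-variation of a path in a metric space by a sum of square functions, and remarks that this recovers (\ref{main}) for convex $F$ when combined with \cite[Proposition 3.1]{KZ} and the Davis decomposition. Our Lemma \ref{count} is a simple form of this known counting argument. Vector-valued BDG inequalities have also been used to improve the constant in L\'epingle's inequality \cite[Section 2]{Z2} and to estimate Besov norms \cite{G}.

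What we add is a way to avoid any separate variation or paraproduct estimate for the area. Follow an increment of $\M$ until its norm reaches $\lambda$, and dilate it by $1/\lambda$. In exponential coordinates this is a stochastic integral against $M$ with integrand at most $\sqrt2/\lambda$, and it ends at Euclidean distance at least $1$ from the origin. We take these integrals, at all dyadic scales and with weights $\lambda^{p/2}$, as the coordinates of a single martingale $Z$. Then $\sup_t|Z_t|^2$ dominates the $p$-th power of the $p$-variation, and the scale $\lambda$ contributes at most $2\lambda^{p-2}\sum_i\langle M^i\rangle_\infty$ to the bracket of $Z$. Since the scales are summed before any expectation is taken, $F$ need not be convex.

This replaces all four stages of \cite{FV}. Apart from basic It\^o calculus, the only result we quote is the classical BDG inequality for real continuous local martingales, which \cite{FV} also takes as given.

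\section{Preliminaries}

Fix $p>2$ and a filtered probability space satisfying the usual conditions. All local martingales are continuous and null at $0$, and $|\cdot|$ is the Euclidean norm (the Hilbert-Schmidt norm on matrices). For a finite or countable family $Z=(Z^i)$ of real local martingales we set, allowing the value $\infty$,
\[
Z^*=\sup_{t\geq0}\Big(\sum_i|Z^i_t|^2\Big)^{1/2},\qquad
Q_t(Z)=\sum_i\langle Z^i\rangle_t,\qquad S(Z)=Q_\infty(Z)^{1/2}.
\]
Vector-valued martingales are identified with their coordinates in an orthonormal basis. If $Z$ is finite-dimensional and $H$ is a locally bounded predictable process of linear maps, then
\begin{equation}\label{bracket}
S\Big(\int H\,dZ\Big)^2\leq\int_0^\infty|H_u|_{\mathrm{op}}^2\,dQ_u(Z),
\end{equation}
because the matrix $d\langle Z^i,Z^j\rangle/dQ(Z)$ is positive semidefinite with trace one.

For $x,y\in\R^d$ put $[x,y]=x\otimes y-y\otimes x$, so that $\frac12|[x,y]|\leq|x||y|$. The group $G^2(\R^d)$ consists of the elements $\exp(x+a)$, with $x\in\R^d$ and $a\in so(d)$. Its product and dilations are
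\begin{align*}
\exp(x+a)\otimes\exp(y+b)&=\exp\big(x+y+a+b+\tfrac12[x,y]\big),\\
\delta_c\exp(x+a)&=\exp(cx+c^2a).
\end{align*}
We work with the homogeneous norm
\[
\|\exp(x+a)\|=\max\big(|x|,|a|^{1/2}\big).
\]
It satisfies $\|g^{-1}\|=\|g\|$ and, by the product formula, $\|g\otimes h\|\leq\|g\|+\|h\|$.

\begin{definition}
The lift of an $\R^d$-valued local martingale $M$ is $\M=\exp(M+A)$, where $A_t=\frac12\int_0^t[M_u,dM_u]$. With $\M_{s,t}=\M_s^{-1}\otimes\M_t$, its $p$-variation on an interval $I$ is
\[
\|\M\|_{\pvar{I}}=\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_i\|\M_{t_i,t_{i+1}}\|^p\Big)^{1/p}.
\]
\end{definition}

The product formula gives $\M_{s,t}=\exp(M_{s,t}+A_{s,t})$, where $M_{s,t}=M_t-M_s$ and $A_{s,t}=A_t-A_s-\frac12[M_s,M_{s,t}]$. Hence, for stopping times $\sigma\leq\tau$,
\begin{equation}\label{area}
A_{\sigma\wedge t,\tau\wedge t}=\frac12\int_0^t1_{(\sigma,\tau]}(u)\,[M_{\sigma,u},dM_u].
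\end{equation}

\begin{definition}
A continuous increasing function $F:[0,\infty)\to[0,\infty)$ is moderate if it vanishes exactly at $0$ and $\sup_{x>0}F(2x)/F(x)<\infty$. We put $F(\infty)=\sup F$. For $[0,\infty]$-valued random variables we write $X\preceq Y$ if
\[
\E F(X)\leq C\,\E F(Y)\quad\text{for every moderate }F,
\]
with $C$ depending only on $F$ and $p$.
\end{definition}

The relation $\preceq$ is transitive. For constants $c,r>0$ depending only on $p$,
\[
cX\preceq X,\qquad X\preceq Y\ \Rightarrow\ X^r\preceq Y^r,\qquad X,Y\preceq W\ \Rightarrow\ X+Y\preceq W.
\]
Indeed, $F(cx)\leq CF(x)$, the function $x\mapsto F(x^r)$ is moderate, and $F(x+y)\leq C(F(x)+F(y))$. We use these rules without comment.

\begin{theorem}[{Burkholder-Davis-Gundy, \cite[IV.42]{RW}}]\label{bdg}
Every real continuous local martingale $L$, null at $0$, satisfies $L^*\preceq S(L)$ and $S(L)\preceq L^*$.
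\end{theorem}

It is well known that this holds for vectors with constants independent of the dimension \cite{KS}. For completeness we derive the half that we need, by a computation in the spirit of the pathwise BDG inequalities of \cite{BS,Si}.

\begin{corollary}\label{vec}
Every finite or countable family $Z$ of real local martingales satisfies $Z^*\preceq S(Z)$.
\end{corollary}

\begin{proof}
By monotone convergence we may assume that the family is finite. Let $\varepsilon>0$, $Q=Q(Z)$ and $Y=\varepsilon^2+|Z|^2+Q$, so that $dY=2Z\cdot dZ+2\,dQ$. The real local martingale $L=\int Y^{-1/2}Z\cdot dZ$ has $S(L)\leq S(Z)$ by (\ref{bracket}). As the square root is concave, It\^o's formula gives
\[
|Z_t|\leq\sqrt{Y_t}\leq\varepsilon+L_t+\int_0^t\frac{dQ_u}{\sqrt{\varepsilon^2+Q_u}}\leq\varepsilon+L^*+2S(Z).
\]
By Theorem \ref{bdg}, $(Z^*-\varepsilon)^+\preceq S(Z)$, uniformly in $\varepsilon$. Let $\varepsilon\downarrow0$.
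\end{proof}

\section{The maximal inequality on the group}

From now on $M$ is an $\R^d$-valued local martingale with lift $\M$, and
\[
R=\sup_{t\geq0}\|\M_t\|=\max\big(M^*,(A^*)^{1/2}\big).
\]
The following is in substance the upper bound of \cite[Theorem 11]{FV}.

\begin{proposition}\label{max}
$R\preceq S(M)$.
\end{proposition}

\begin{proof}
Corollary \ref{vec} gives $M^*\preceq S(M)$. By (\ref{bracket}), $S(A)\leq M^*S(M)$, so the same corollary gives $(A^*)^{1/2}\preceq S(A)^{1/2}\leq M^*+S(M)\preceq S(M)$.
\end{proof}

\section{Oscillations and $p$-variation BDG}

For each $k\in\mathbb{Z}$ define stopping times, with $\inf\emptyset=\infty$, by
\[
\tau^k_0=0,\qquad\tau^k_{j+1}=\inf\big\{t\geq\tau^k_j:\|\M_{\tau^k_j,t}\|\geq2^k\big\}.
\]
Since $\M$ is uniformly continuous on compact intervals, $\tau^k_j\to\infty$ as $j\to\infty$. Moreover, for finite $t$,
\begin{equation}\label{exit}
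\|\M_{\tau^k_j,t}\|\leq2^k\quad\text{if }\tau^k_j\leq t\leq\tau^k_{j+1},\quad\text{with equality if }t=\tau^k_{j+1}.
\end{equation}
Let $N_k(T)$ be the number of $j\geq1$ with $\tau^k_{j+1}\leq T$. We leave out $j=0$ so that the scales above $R$ will play no role.

\begin{lemma}\label{count}
For every $T<\infty$,
\[
\|\M\|_{\pvar{[0,T]}}^p\leq6^p\sum_{k\in\mathbb{Z}}2^{kp}N_k(T).
\]
\end{lemma}

\begin{proof}
Let $(s,t]$ be an interval of a dissection of $[0,T]$ with $\|\M_{s,t}\|>0$. Choose $k$ with $3\cdot2^k<\|\M_{s,t}\|\leq6\cdot2^k$, and then $j\geq1$ with $\tau^k_{j-1}\leq s<\tau^k_j$. If $t<\tau^k_{j+1}$, then (\ref{exit}) would give
\[
\|\M_{s,t}\|\leq\|\M_{\tau^k_{j-1},s}\|+\|\M_{\tau^k_{j-1},\tau^k_j\wedge t}\|+\|\M_{\tau^k_j\wedge t,t}\|\leq3\cdot2^k.
\]
So $(s,t]$ contains both $\tau^k_j$ and $\tau^k_{j+1}$. In particular $j$ is counted in $N_k(T)$, and different intervals of the dissection give different pairs $(k,j)$. It remains to sum the bounds $\|\M_{s,t}\|^p\leq6^p2^{kp}$.
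\end{proof}

We now build the auxiliary martingale.

\begin{proposition}\label{aux}
There is a countable family $Z$ of real local martingales such that, almost surely,
\[
\|\M\|_{\pvar{[0,\infty)}}^p\leq6^p(Z^*)^2
\qquad\text{and}\qquad
S(Z)^2\leq\frac{2}{1-2^{2-p}}\,\big(R+S(M)\big)^p.
\]
\end{proposition}

\begin{proof}
For $k\in\mathbb{Z}$ and $j\geq1$, abbreviate $\lambda=2^k$, $\sigma=\tau^k_j$, $\tau=\tau^k_{j+1}$ and set
\[
Z^{k,j}_t=\lambda^{p/2}\big(\lambda^{-1}M_{\sigma\wedge t,\tau\wedge t},\ \lambda^{-2}A_{\sigma\wedge t,\tau\wedge t}\big)\in\R^d\oplus so(d).
\]
Let $Z$ consist of all coordinates of all the $Z^{k,j}$.

If $\tau\leq T$, then by (\ref{exit}) either $|M_{\sigma,\tau}|=\lambda$ or $|A_{\sigma,\tau}|=\lambda^2$. In both cases $|Z^{k,j}_T|^2\geq\lambda^p$. Hence $\sum_k2^{kp}N_k(T)\leq(Z^*)^2$ for every $T$, and Lemma \ref{count} gives the first inequality.

By (\ref{area}), $Z^{k,j}$ is the local martingale $\int H\,dM$, where
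\[
H_uv=1_{(\sigma,\tau]}(u)\,\lambda^{p/2-1}\big(v,\ \tfrac12[\lambda^{-1}M_{\sigma,u},v]\big),\qquad v\in\R^d.
\]
On $(\sigma,\tau]$ we have $|M_{\sigma,u}|\leq\lambda$, so $|H_u|_{\mathrm{op}}^2\leq2\lambda^{p-2}1_{(\sigma,\tau]}(u)$. For fixed $k$ the intervals $(\tau^k_j,\tau^k_{j+1}]$, $j\geq1$, are disjoint. They are all empty if $2^k>R$, since then $\tau^k_1=\infty$. Therefore (\ref{bracket}) yields
\[
S(Z)^2\leq2\,S(M)^2\sum_{k:\,2^k\leq R}2^{k(p-2)}\leq\frac{2}{1-2^{2-p}}\,R^{p-2}S(M)^2,
\]
which implies the second inequality.
\end{proof}

We can now prove the theorem of Friz and Victoir. As in \cite{FV}, $\langle M\rangle$ denotes the vector $(\langle M^1\rangle,\dots,\langle M^d\rangle)$.

\begin{theorem}\label{thm}
Let $p>2$ and let $F$ be moderate. Let $|\cdot|'$ be any norm on $\R^d$ and $\|\cdot\|'$ any continuous homogeneous norm on $G^2(\R^d)$. There is a constant $C$, depending only on $p$, $F$, $d$ and these norms, such that for every $\R^d$-valued continuous local martingale $M$ null at $0$,
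\[
C^{-1}\,\E F\Big(\sqrt{|\langle M\rangle_\infty|'}\Big)\leq\E F\big(\|\M\|'_{\pvar{[0,\infty)}}\big)\leq C\,\E F\Big(\sqrt{|\langle M\rangle_\infty|'}\Big).
\]
\end{theorem}

\begin{proof}
By homogeneity and compactness of unit spheres, $\|\cdot\|'$ is comparable to $\|\cdot\|$, and $|\langle M\rangle_\infty|'$ is comparable to $S(M)^2$. Since $F$ is moderate, it suffices to compare $V=\|\M\|_{\pvar{[0,\infty)}}$ with $S(M)$.

For the upper bound, Proposition \ref{aux}, Corollary \ref{vec} and Proposition \ref{max} give
\[
V\ \leq\ 6\,(Z^*)^{2/p}\ \preceq\ S(Z)^{2/p}\ \preceq\ R+S(M)\ \preceq\ S(M).
\]
For the lower bound, Theorem \ref{bdg} gives $S(M^i)\preceq(M^i)^*\leq V$ for each $i$. We conclude with $S(M)\leq\sum_{i=1}^dS(M^i)$, at the cost of a constant depending on $d$.
\end{proof}

\begin{remark}
Finiteness of the $p$-variation was not assumed, and it follows from the theorem. Stop $M$ when $Q(M)$ reaches $n$, take $F(x)=x$ and let $n\to\infty$. This shows that $\|\M\|_{\pvar{[0,T]}}<\infty$ a.s.\ for every $T$, the result of \cite{CL}. Likewise, L\'epingle's inequality was not used; for continuous martingales it is the case $d=1$.
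\end{remark}

\begin{remark}
The constant in the upper bound $V\preceq S(M)$ depends only on $F$ and $p$, and not on the dimension $d$.
\end{remark}

\end{document}
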